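\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Tb}{\overline\Theta}

\title{Dimension and Exact Measure of All Level Sets\\ of Deep Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

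\begin{document}
\maketitle

\begin{abstract}
We study the level sets of infinitely wide random neural networks on $\S^d$, $d\ge2$. For an activation with regularity index $\beta<1$ and depth $L$, Di Lillo, Marinucci, Salvi and Vigogna proved that a given level set has Hausdorff dimension $d-\beta^L$ with positive probability. We show that this holds almost surely, simultaneously for all levels strictly between the minimum and the maximum. We extend the formula to every activation producing a H\"older continuous field, and show that mere continuity is not enough. In the fractal class we also find the exact Hausdorff gauge, and prove that on all level sets at once the Hausdorff measure is a deterministic multiple of the local time.
\end{abstract}
\noindent\textbf{MSC codes}: 60G60, 60G17, 28A78, 68T07.

\renewcommand{\contentsname}{Structure of the work}
\tableofcontents

\section{Introduction}

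One way to measure the complexity of a neural network is to look at the surfaces along which it crosses a threshold. At initialization this is a question about Gaussian fields, because wide networks with independent weights are asymptotically Gaussian \cite{Neal,Hanin}. For inputs on the sphere, the dependence of the limit on activation and depth has been explored through its spectrum \cite{spectral}, its critical points \cite{critical} and its integral functionals \cite{fluct}.

Level sets were considered by Di Lillo, Marinucci, Salvi and Vigogna \cite{source}. They attach to the activation a Covariance Regularity Index (CRI) $\beta$, defined by an expansion of the kernel, and obtain two behaviours for the network $T_L$ of depth $L$.
\begin{itemize}
\item If $\beta>1$, level sets have finite expected $(d-1)$-volume, given by a Kac--Rice formula.
\item If $\beta<1$ (the fractal class), then for each fixed $u$ the set $T_L^{-1}(u)$ has dimension $d-\beta^L$ with positive probability.
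\end{itemize}
The second statement allows a nonempty level set to be smaller than predicted. It also does not apply to thresholds chosen after seeing the network, such as its median, and it gives no finite quantity in place of the volume. The present paper settles these points.
\begin{enumerate}
\item[\textbf{Dimension:}] Almost surely, every level which is crossed in a connected open set has dimension $d-H_L$ there (Theorem \ref{thm:dim}). The exponent $H_L$ equals $\beta^L$ in the fractal class. No expansion of the kernel is needed, only H\"older continuity of the field, and this cannot be weakened to continuity (Proposition \ref{prop:ex}).
\item[\textbf{Measure:}] In the fractal class, almost surely for all levels, the Hausdorff measure with gauge $r^{d-H_L}(\log\log1/r)^{H_L/d}$ is a fixed multiple of the local time (Theorem \ref{thm:meas}). It is positive and finite at exactly the levels between the minimum and the maximum.
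\end{enumerate}

The closest results come from the theory of Gaussian local times. At a \emph{fixed} level, Xiao \cite{Xiao} bounded the Hausdorff measure from below by the local time, and Baraka and Mountford \cite{BM} proved proportionality for the zero set of fractional Brownian motion; see also \cite{Lee}. On $\S^2$, for power-law spectra, Lan \cite{Lan} obtained two-sided bounds at a fixed level, with the gauge used here. Proportionality at \emph{all} levels is a theorem of Perkins \cite{Perkins} for linear Brownian motion. For locally nondeterministic fields, Monrad and Pitt \cite{MP} proved uniform dimension results at the levels where the local time is positive. We are not aware of an earlier all-level identity for fields of the present kind, nor of a proof that their local time is positive at every level which is crossed.

Our proofs do not use local nondeterminism. The kernel is a power series with nonnegative coefficients, so the field is a sum of independent monomials, each concentrated near finitely many points. Given the terms of low degree, distant regions are therefore almost independent, and sums of local functionals concentrate so strongly that all levels can be treated together. Combining large deviations with a union bound over a parameter in this way follows Shmerkin and Suomala \cite{SS}. Since $d\ge2$, a level which is crossed must be crossed in many regions, and this gives positivity of the local time. The same concentration shows that the upper density of the local time is one and the same constant on all levels. We also use Berman's Fourier approach to local times \cite{Berman}, and Talagrand's idea of applying small ball estimates to independent frequency bands \cite{Talagrand}.

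Section \ref{sec:back} contains background and Section \ref{sec:main} the main results, which are proved in Sections \ref{sec:dim} and \ref{sec:meas}. Two standard lemmas and the counterexample are treated in the Appendix.

\section{Background and definitions}\label{sec:back}

Throughout, $d\ge2$. Distances on $\S^d$ are Euclidean, $B(x,r)$ is a closed ball of $\S^d$, $|A|$ is surface measure, and $\omega_d=|\S^d|$. We write $p_\eps$ for the centred Gaussian density of variance $\eps^2$. Constants $c,C>0$ may change from line to line, and may depend on the network and on fixed parameters.

\subsection{Random neural networks}
Let $Z_1,Z_2$ be independent standard Gaussians. Let $\sigma:\R\to\R$ be not a.e.\ constant, with $\E[\sigma(Z_1)^2]<\infty$, and let $\Gamma_b\in[0,1)$ be the bias variance. Put
\[
\kappa(t)=\Gamma_b+(1-\Gamma_b)\frac{\E[\sigma(Z_1)\sigma(tZ_1+\sqrt{1-t^2}Z_2)]}{\E[\sigma(Z_1)^2]},\qquad
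\kappa_L=\underbrace{\kappa\circ\dots\circ\kappa}_{L\text{ times}} .
\]
As in \cite{source}, the network $T=T_L$ is the centred Gaussian field on $\S^d$ with covariance $\kappa_L(\langle x,y\rangle)$. The Hermite expansion of $\sigma$ gives
\begin{equation}\label{eq:series}
\kappa_L(t)=\sum_{k\ge0}b_kt^k,\qquad b_k\ge0,\quad\sum_kb_k=1,\quad b_0<1 .
\end{equation}
Conversely, every such series occurs with $L=1$ and $\Gamma_b=0$. Our proofs use only \eqref{eq:series} and the size of $1-\kappa_L$ near $1$, so a bias in the input layer would make no difference.

We write $\Gamma_T$ for the graph of $T$, and
\[
\partial_u=\overline{\{T>u\}}\cap\overline{\{T<u\}} .
\]
For continuous $T$, this is the set of points of $T^{-1}(u)$ which are not local extrema. The boundary of the excursion set $\{T\ge u\}$ lies between $\partial_u$ and $T^{-1}(u)$.

\subsection{Hausdorff measure and small balls}
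Let $\phi$ be continuous and increasing near $0$, with $\phi(0)=0$ and $\phi(2r)\le C\phi(r)$. The Hausdorff measure $\cH^\phi$ is defined from the sums $\sum_i\phi(\diam V_i)$ over covers by arbitrary sets. For a finite Borel measure $\mu$ on $\S^d$, set
\[
\Tb_\mu(x)=\lim_{\delta\to0}\sup\Big\{\frac{\mu(V)}{\phi(\diam V)}:\ V\ni x\text{ Borel},\ 0<\diam V<\delta\Big\}.
\]

\begin{lemma}[{\cite[2.10.17--2.10.18]{Federer}}]\label{lem:density}
Let $E$ be Borel and $t>0$. If $\Tb_\mu<t$ on $E$, then $\mu(E)\le t\cH^\phi(E)$. If $\Tb_\mu>t$ on $E$, then $\mu(E)\ge t\cH^\phi(E)$.
\end{lemma}

\begin{lemma}[Talagrand; see {\cite[p.~257]{Ledoux}}]\label{lem:tal}
Let $X$ be a continuous centred Gaussian field on a compact set. Suppose that, for all $0<\delta\le\varrho$, this set can be covered by at most $(\varrho/\delta)^q$ balls of radius $\delta$ in the canonical metric of $X$. Then, for $0<\delta<\varrho$,
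\[
\P\Big(\sup_{x,y}|X(x)-X(y)|\le\delta\Big)\ge\exp\big(-C_q(\varrho/\delta)^q\big).
\]
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Roughness index and activation functions}
\begin{definition}
The \emph{roughness index} of $T_L$ is
\[
H=H_L=\limsup_{t\to0^+}\frac{\log(1-\kappa_L(1-t))}{\log t}\in[0,1].
\]
The activation $\sigma$ belongs to
\begin{itemize}
\item the \emph{H\"older class} if $1-\kappa(1-t)\le Ct^\eta$ on $[0,1]$ for some $\eta>0$;
\item the \emph{power-law class}, with exponent $\beta\in(0,1)$, if $1-\kappa(1-t)\asymp t^\beta$ as $t\to0^+$.
\end{itemize}
\end{definition}

\begin{remark}
Both conditions pass from $\kappa$ to $\kappa_L$, with exponents $\eta^L$ and $\beta^L$. By Kolmogorov's criterion and Fernique's theorem, the first holds exactly when $T_1$ has a H\"older continuous version. We always work with continuous versions.

A CRI equal to $\beta<1$ entails $\kappa(1-t)=1+c_1t^\beta+o(t^\beta)$ with $c_1\ne0$. Hence the fractal class of \cite{source} is contained in the power-law class, where $H_L=\beta^L$. For example, the Heaviside function has $H_L=2^{-L}$. Activations with CRI at least $1$ are in the H\"older class, with $H_L=1$. That class also contains kernels with logarithmic corrections, and kernels for which the $\limsup$ above is not a limit.
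\end{remark}

\subsection{The H\"older class}
\begin{theorem}\label{thm:dim}
Let $\sigma$ be in the H\"older class and $L\ge1$. With probability one, for every nonempty connected open set $U\subseteq\S^d$ and every $u$ with $\inf_UT_L<u<\sup_UT_L$,
\[
\dH\big(T_L^{-1}(u)\cap U\big)=\dH(\partial_u\cap U)=d-H_L .
\]
Moreover, $\dH\Gamma_{T_L}=d+1-H_L$ almost surely.
\end{theorem}

\begin{remark}
The range of levels is optimal. A continuous Gaussian field on a compact metric space whose increments are nondegenerate attains its maximum at a single point, almost surely \cite[Lemma 2.6]{KP}. Applied on $\S^d$, or on projective space if $\kappa_L$ is even, this shows that the two extreme level sets have at most two points each.
\end{remark}

When $H_L<1$ the field has a \emph{local time} (Lemma \ref{lem:lt}). This is the unique weakly continuous family $(\ell_u)_{u\in\R}$ of finite measures on $\S^d$, with $\ell_u$ carried by $T^{-1}(u)$, such that
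\begin{equation}\label{eq:occ}
\int_{\S^d}f(x)\di x=\int_\R\int f\di\ell_u\di u\qquad\text{for all Borel }f\ge0 .
\end{equation}
The following fact about it is of independent interest.

\begin{proposition}\label{prop:pos}
Let $\sigma$ be in the H\"older class, with $H_L<1$. With probability one, $\ell_u(U)>0$ for all $U$ and $u$ as in Theorem \ref{thm:dim}, and the support of $\ell_u$ equals $\partial_u$ for every $u\in\R$.
\end{proposition}

The formula of Theorem \ref{thm:dim} does not extend to all continuous networks.

\begin{proposition}\label{prop:ex}
There is an activation for which $T_1$ is continuous and $H_1=1$, but almost surely $\dH T_1^{-1}(u)=d$ for all $u\in(\min T_1,\max T_1)$.
\end{proposition}

\subsection{The power-law class}
\begin{theorem}\label{thm:meas}
Let $\sigma$ be in the power-law class with exponent $\beta$, let $L\ge1$, and put
\[
\phi(r)=r^{d-\beta^L}\big(\log\log(1/r)\big)^{\beta^L/d}.
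\]
There is a deterministic $c_L\in(0,\infty)$ such that, with probability one,
\[
\cH^\phi\big(T_L^{-1}(u)\cap A\big)=c_L\,\ell_u(A)\qquad\text{for all $u\in\R$ and all Borel $A\subseteq\S^d$.}
\]
In particular, almost surely, $u\mapsto\cH^\phi(T_L^{-1}(u))$ is finite and continuous, and it is positive exactly on $(\min T_L,\max T_L)$. For every $u$,
\begin{equation}\label{eq:KR}
\E\big[\cH^\phi(T_L^{-1}(u))\big]=\frac{c_L\,\omega_d}{\sqrt{2\pi}}\,e^{-u^2/2}.
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{eq:KR} is the fractal counterpart of the Kac--Rice formula of \cite{source}, and has the same dependence on $u$. The constant $c_L$ depends on $d$ and $\kappa_L$; we do not compute it. Nor do we give a general dimension formula for continuous networks outside the H\"older class.
\end{remark}

\section{Proof of Theorem \ref{thm:dim}: H\"older class}\label{sec:dim}

In this section $\sigma$ is in the H\"older class. The letter $K$ always denotes a power of $2$.

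\subsection{The monomial expansion}
Let $g_\alpha$, $\alpha\in\mathbb N_0^{d+1}$, be independent standard Gaussians. By the multinomial theorem we may take
\[
T=\sum_{k\ge0}X_k,\qquad X_k(x)=\sqrt{b_k}\sum_{|\alpha|=k}\binom k\alpha^{1/2}g_\alpha x^\alpha .
\]
Let $\cF_K$ be generated by the $g_\alpha$ with $|\alpha|\le K$, and write $\E_K=\E[\,\cdot\,|\cF_K]$. Set
\[
S_K=\sum_{k\le K}X_k,\quad w_K^2=\sum_{k>K}b_k,\quad\Phi_K^2=\sum_{k\le K}kb_k,\quad v(r)^2=1-\kappa_L(1-r^2/2).
\]
Then $v(r)\ge cr$ on $[0,\sqrt2]$, and $H=\limsup_{r\to0}\log v(r)/\log r$. Since $1-(1-s)^k\asymp\min(1,ks)$ for $s\in[0,1]$, we have for $r\le1$
\begin{equation}\label{eq:v}
v(r)^2\le\tfrac12r^2\Phi_K^2+w_K^2,\qquad\text{and}\qquad v(r)\asymp r\Phi_K+w_K\quad\text{if }K\asymp r^{-2}.
\end{equation}

Let $\cP_n$ be the nested partitions of $\S^d$ obtained by projecting radially the dyadic cubes of side $2^{-n}$ on the faces of $[-1,1]^{d+1}$. Their elements, called \emph{cells}, are uniformly bi-Lipschitz to cubes of side $2^{-n}$. Finally, define the measures
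\[
M_\eps(u,A)=\int_Ap_\eps(T(x)-u)\di x .
\]

\subsection{Technical tools}
The first two lemmas are proved by standard methods in Appendix \ref{app:tech}.

\begin{lemma}\label{lem:path}
Almost surely, for large $K$,
\begin{equation}\label{eq:poly}
\Lip(S_K)\le C\Phi_K\sqrt{\log K},\qquad\|S_{2K}-S_K\|_\infty\le Cw_K\sqrt{\log K};
\end{equation}
this holds for any series \eqref{eq:series}. In the H\"older class, almost surely, for large $K$ and small $r,\eps$,
\begin{gather}
\|T-S_K\|_\infty\le Cw_K\log^{3/2}K+K^{-1},\label{eq:tail}\\
\sup_{|x-y|\le r}|T(x)-T(y)|\le Cv(r)\log^{3/2}(1/r),\label{eq:mod}\\
\sup_u\big|\{|T-u|\le\eps\}\big|\le\eps\log^4(1/\eps).\label{eq:ess}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:lt}
Let $H<1$, and let $\theta>0$ be small enough. Almost surely the local time exists. For each finite union $A$ of cells, $u\mapsto\ell_u(A)$ is continuous, and there is $\Lambda(A)\in L^2(\P)$ such that, for all $u$ and $\eps$,
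\[
\max\big(\ell_u(A),M_\eps(u,A)\big)\le\Lambda(A),\qquad|M_\eps(u,A)-\ell_u(A)|\le\eps^\theta\Lambda(A).
\]
Moreover, almost surely $\max_{Q\in\cP_n}\Lambda(Q)\le2^{-\theta n}$ for large $n$.
\end{lemma}

We come to the main tool. Given a large $K$, let $R$ be the number of the form $2^{-n}$ with
\[
K^{-1/2}\log K\le R<2K^{-1/2}\log K .
\]
The cells of this generation are called \emph{blocks}. We write $D^+$ for the closed $R$-neighbourhood of a block $D$.

A family of random variables $F_D(u)\ge0$, indexed by blocks and levels, is \emph{$q$-local} if $F_D(u)=\Psi_D(u,(X_k|_{D^+})_{k>K})$, where $\Psi_D$ is an $\cF_K$-measurable random functional such that
\[
|\Psi_D(u,(f_k))-\Psi_D(u',(f_k'))|\le K^q\Big(|u-u'|+\sum_k\|f_k-f_k'\|_\infty\Big).
\]
For example, $M_\eps(u,D)$ is $q$-local when $K^{-q/2}\le\eps$ and $K$ is large.

\begin{lemma}\label{lem:conc}
Fix $q\ge1$. Let $(F_D)$ be $q$-local and let $\lambda\ge K^{-q}$ be deterministic. Put
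\[
Y(u)=\sum_D\min(F_D(u),\lambda),\qquad\bar Y(u)=\E_KY(u).
\]
With probability at least $1-C_{d,q}K^{-2}$, for all $|u|\le K$,
\[
|Y(u)-\bar Y(u)|\le(\log K)^2\Big(\sqrt{\lambda\bar Y(u)}+\lambda\Big).
\]
In particular, $\frac12\bar Y-C\lambda\log^4K\le Y\le2\bar Y+C\lambda\log^4K$ for these $u$.
\end{lemma}

\begin{proof}
For $|\alpha|=k$, put $z_\alpha=(\sqrt{\alpha_i/k})_i\in\S^d$, and let $\pi(x)=(|x_i|)_i$. Since $\binom k\alpha z_\alpha^{2\alpha}\le1$, the weighted arithmetic--geometric mean inequality gives
\[
\binom k\alpha x^{2\alpha}\le\prod_{i:\,\alpha_i>0}\Big(\frac{|x_i|}{z_{\alpha,i}}\Big)^{2\alpha_i}\le\langle\pi(x),z_\alpha\rangle^{2k}\le e^{-k|\pi(x)-z_\alpha|^2}.
\]
Define $\widetilde F_D$ like $F_D$, after replacing by zero each $g_\alpha$ with $|\alpha|>K$ and $\operatorname{dist}(z_\alpha,\pi(D^+))>R$. Then
\[
|F_D(u)-\widetilde F_D(u)|\le K^q\Delta,\qquad\Delta=\sum_{|\alpha|>K}|g_\alpha|e^{-|\alpha|R^2/2}.
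\]
The variable $\Delta$ is independent of $\cF_K$. As $KR^2\ge\log^2K$, its mean decays faster than any power of $K$. So, for large $K$, both $\E\Delta$ and $\Delta$ are at most $K^{-2q-d}$, outside an event of probability $K^{-2}$.

Given $\cF_K$, the variables $\widetilde F_D$ and $\widetilde F_{D'}$ depend on disjoint sets of $g_\alpha$, unless $\pi(D^+)$ and $\pi(D'^+)$ are within distance $2R$. For each $D$ this happens for a bounded number of $D'$. Hence the blocks split into a bounded number of classes, within each of which the $\widetilde F_D(u)$ are conditionally independent.

Let $\widetilde Y$ be the sum built from the $\widetilde F_D$. Its terms lie in $[0,\lambda]$, so their variances are at most $\lambda$ times their means. By Bernstein's inequality in each class, for fixed $u$,
\[
|\widetilde Y(u)-\E_K\widetilde Y(u)|\le C\Big(\sqrt{t\lambda\E_K\widetilde Y(u)}+t\lambda\Big)
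\]
with probability at least $1-Ce^{-t}$. Take $t=\log^{3/2}K$, and use a union bound over a grid of mesh $K^{-2q-d}$ in $[-K,K]$. There are at most $K^{d/2}$ blocks. Thus, moving $u$ to the grid and replacing $\widetilde F_D$ by $F_D$ changes the sum and its conditional mean by at most $2K^{-q-d/2}\le\lambda$. The claim follows for large $K$.
\end{proof}

We shall also need a conditional second moment, when $H<1$. Put
\[
v_K(r)^2=\sum_{k>K}b_k\big(1-(1-r^2/2)^k\big).
\]
For $|x-y|\le1$, the conditional covariance of $T(x)$ and $T(y)$ given $\cF_K$ is nonnegative. Their conditional covariance matrix therefore has determinant at least $w_K^2v_K(|x-y|)^2$. Consequently, for $\diam A\le1$,
\begin{equation}\label{eq:two}
\E_K[M_\eps(u,A)^2]\le\iint_{A\times A}\frac{\di x\di y}{w_K\,v_K(|x-y|)} .
\end{equation}
Since $v_K(r)\ge cw_K\min(1,r\sqrt K)$ and $d\ge2$, every block satisfies
\begin{equation}\label{eq:block}
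\E_K[M_\eps(u,D)^2]\le CR^{2d}w_K^{-2}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:pos}: positivity of the local time}\label{sec:pos}
There are infinitely many $K$ such that
\begin{equation}\label{eq:good}
w_K\ge\Phi_KK^{-1/2}/\log K .
\end{equation}
Otherwise $\Phi_{2K}^2\le\Phi_K^2+2Kw_K^2\le(1+2\log^{-2}K)\Phi_K^2$ for all large $K$. Then $\Phi_K$ would be bounded, and \eqref{eq:v} would give $H=1$. We consider only large $K$ satisfying \eqref{eq:good}, and put
\[
\rho=K^{-1/2}\log^{-2}K,\qquad\eps=K^{-2d/\theta}\le w_K .
\]

Suppose that a block $D$ contains a point $x$ with $S_K(x)=u$. By \eqref{eq:poly} and \eqref{eq:good}, $|S_K-u|\le w_K$ on $B(x,\rho)$. Hence
\[
\E_KM_\eps(u,D)=\int_Dp_{\sqrt{w_K^2+\eps^2}}(S_K(y)-u)\di y\ge c\rho^d/w_K .
\]
Take $\lambda=C_1R^{2d}\rho^{-d}/w_K\ge K^{-d}$, with $C_1$ large. From $\min(F,\lambda)\ge F-F^2/\lambda$ and \eqref{eq:block} we get
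\begin{equation}\label{eq:onebl}
\E_K\min(M_\eps(u,D),\lambda)\ge c\rho^d/w_K\ge c\lambda(\log K)^{-6d}.
\end{equation}
For each finite union $U_0$ of cells, apply Lemma \ref{lem:conc} to $F_D(u)=M_\eps(u,D)\mathbf 1_{\{D\subseteq U_0\}}$. There are countably many $U_0$. By Borel--Cantelli, almost surely the conclusion holds for each of them for all large $K$. We fix such a realization.

Let $U$ be connected and open, with $\inf_UT<u<\sup_UT$. Thickening a smooth arc, we find a bi-Lipschitz embedding
\begin{equation}\label{eq:tube}
J:[0,1]\times[0,1]^{d-1}\to U,\qquad T(J(0,z))<u<T(J(1,z))\quad\text{for all }z .
\end{equation}
Choose a finite union of cells $U_0\subseteq U$ containing its image. Since $S_K\to T$ uniformly, for large $K$ each curve $J(\cdot,z)$ meets $\{S_K=u\}$. The $z$ whose curve meets a given block have measure at most $C_JR^{d-1}$. So at least $c_JR^{1-d}\ge c_JR^{-1}$ blocks in $U_0$ satisfy \eqref{eq:onebl}, and $\bar Y(u)\ge\lambda K^{1/4}$ for large $K$. Lemma \ref{lem:conc} gives $M_\eps(u,U_0)\ge Y(u)\ge\lambda$. Therefore
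\[
\ell_u(U)\ge\ell_u(U_0)\ge K^{-d}-K^{-2d}\Lambda(U_0)>0
\]
for large $K$.

Applied to small balls, this shows that $\partial_u$ is contained in the support of $\ell_u$. If $x\notin\partial_u$, then near $x$ we have $T\le u$ or $T\ge u$. For every cell $Q$ in that neighbourhood, $u'\mapsto\ell_{u'}(Q)$ vanishes on one side of $u$, and hence at $u$. So $x$ is not in the support. \qed

\subsection{The lower bound}
\paragraph{The case $H=1$.}
Let $J$ be as in \eqref{eq:tube}. By \eqref{eq:ess}, no level set has interior points, so the closures of $\{T>u\}$ and $\{T<u\}$ cover the sphere. By connectedness, each curve $J(\cdot,z)$ meets $\partial_u$. Thus a subset of $\partial_u\cap U$ has $[0,1]^{d-1}$ as a Lipschitz image, and $\dH(\partial_u\cap U)\ge d-1$.

\paragraph{The case $H<1$.}
Fix $a\in(H,1)$ and $0<s<d-a$. Then $v(r)\ge r^a$ for small $r$. As $v_K(r)^2\ge v(r)^2-Kr^2/2$, for large $K$ we have
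\[
v_K(r)^2\ge\tfrac12r^{2a}\quad\text{if }r^{2-2a}\le K^{-1},\qquad\text{and so}\qquad w_K^2\ge\tfrac12K^{-a/(1-a)} .
\]
Let $r=2^{-n}$, $\eps=r^{2d/\theta}$ and $K=2^{\lfloor\tau n\rfloor}$, where $\tau>0$ is a small constant. The family
\[
F_D(u)=\sum_{Q\in\cP_n,\ Q\subseteq D}\big(M_\eps(u,Q)-r^s\big)_+
\]
is $q$-local for some $q$ independent of $n$. Take $\lambda=R^\theta$. By Lemma \ref{lem:lt}, almost surely $F_D(u)\le\lambda$ for all $D$ and $u$ when $n$ is large. Using $(M-r^s)_+\le r^{-s}M^2$ and \eqref{eq:two}, we obtain
\[
\bar Y(u)\le Cr^{-d}\,r^{-s}\,r^{2d-a}\,w_K^{-1}\le C2^{-cn},
\]
provided $\tau$ is small enough. Lemmas \ref{lem:conc} and \ref{lem:lt} now show that, almost surely for large $n$,
\[
\sup_u\sum_{Q\in\cP_n}\big(\ell_u(Q)-2^{-ns}\big)_+\le2^{-cn}.
\]
Here the levels $|u|>K$ are harmless, since they are eventually outside the range of $T$.

The cells of $\cP_n$ with $\ell_u(Q)>2\cdot2^{-ns}$ thus have total $\ell_u$-mass at most $2\cdot2^{-cn}$. So, for every $u$, $\ell_u$-almost every point lies in only finitely many such cells. By the mass distribution principle, every Borel set of positive $\ell_u$-measure has dimension at least $s$. Proposition \ref{prop:pos} gives $\ell_u(\partial_u\cap U)>0$. Letting $s\uparrow d-H$ along a sequence, we obtain $\dH(\partial_u\cap U)\ge d-H$.

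\subsection{The upper bound and the graph}
Choose a sequence $r\to0$ along which $v(r)=r^{H+o(1)}$. Let $\eps=r^{H+o(1)}$ be the right-hand side of \eqref{eq:mod}. The balls of radius $r/2$ around a maximal $r$-separated subset of $T^{-1}(u)$ are disjoint, and lie in $\{|T-u|\le\eps\}$. By \eqref{eq:ess} there are at most $r^{H-d+o(1)}$ of them. Hence $\dH T^{-1}(u)\le d-H$ for all $u$.

Similarly, $\Gamma_T$ is covered by $Cr^{-d}(1+\eps/r)$ balls of radius $r$, so $\dH\Gamma_T\le d+1-H$. Almost all horizontal slices of a Borel set $F\subseteq\S^d\times\R$ have dimension at most $\max(0,\dH F-1)$ \cite[2.10.25]{Federer}. The slices of $\Gamma_T$ have dimension $d-H>0$ on an interval of levels, which gives the reverse inequality. \qed

\section{Proof of Theorem \ref{thm:meas}: power-law class}\label{sec:meas}

Now $H=\beta^L\in(0,1)$ and $v(r)\asymp r^H$. From \eqref{eq:v} we get
\begin{equation}\label{eq:pw}
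\Phi_K\le CK^{(1-H)/2},\qquad w_K\asymp K^{-H/2}.
\end{equation}
For the lower bound on $w_K$, use the inequality in \eqref{eq:v} with $r=\delta K^{-1/2}$ and $\delta$ small. We fix $\theta<d-2H$ in Lemma \ref{lem:lt}, and write
\[
\Tb(x)=\Tb_{\ell_{T(x)}}(x).
\]
In view of Lemma \ref{lem:density}, the main task is to show that $\Tb$ equals a constant $\ell_u$-almost everywhere, for all $u$.

\subsection{A martingale approximation}
Put $N_K(u,A)=\int_Ap_{w_K}(S_K(x)-u)\di x$ and $\gamma=(d-2H)/4>0$.

\begin{lemma}\label{lem:mart}
For every finite union $A$ of cells, every $K$ and every $t\ge1$,
\[
\P\Big(\sup_u|\ell_u(A)-N_K(u,A)|>Ct|A|^{1/2}K^{-\gamma}\Big)\le2e^{-t^2}.
\]
\end{lemma}

\begin{proof}
Condition on $\cF_K$. Put $w=w_{2K}$ and $f(u)=N_{2K}(u,A)-N_K(u,A)$. Both $f(u)$ and $f'(u)$ have conditional mean zero.

The covariance operator of $S_{2K}-S_K$ on $L^2(\S^d)$ has norm at most
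\[
w_K^2\int_{\S^d}|\langle x,y\rangle|^K\di y\le Cw^2K^{-d/2}=:\varrho .
\]
Hence, for $j=0,1$, the gradient of $f^{(j)}(u)$ with respect to $(g_\alpha)_{K<|\alpha|\le2K}$ has squared norm at most
\[
\varrho\int_Ap_w^{(j+1)}(S_{2K}(x)-u)^2\di x .
\]
Integrating the Gaussian Poincar\'e inequality over $u$ gives $\E_K\|f^{(j)}\|_{L^2(\R)}^2\le C\varrho|A|w^{-3-2j}$. Since $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$, it follows that $\E_K\|f\|_\infty^2\le C\varrho|A|w^{-4}$.

The gradient bound also shows that $\|f\|_\infty$ is Lipschitz in the $g_\alpha$, with constant $C(\varrho|A|)^{1/2}w^{-2}$. By Gaussian concentration, its subgaussian norm is at most
\[
C(\varrho|A|)^{1/2}w^{-2}\le C|A|^{1/2}K^{-\gamma}.
\]
Sum these bounds over $K,2K,4K,\dots$. Then $N_K(\cdot,A)$ converges uniformly, with the stated error. Since $S_K\to T$ and $w_K\to0$, the limit is a continuous density of the image of $\mathbf 1_A\di x$ under $T$. It therefore equals $u\mapsto\ell_u(A)$.
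\end{proof}

\subsection{Localization of the density}
For $n\ge16$, put $r=2^{-n}$, $\eps_n=r^H2^{-n^{1/4}}$ and $K_\pm=4^{n\pm\lceil\sqrt n\rceil}$. Define
\begin{gather*}
W_n=S_{K_+}-S_{K_-},\qquad\nu_n^x(V)=\int_Vp_{\eps_n}\big(W_n(y)-W_n(x)\big)\di y,\\
\Theta_n(x)=\sup\Big\{\frac{\nu_n^x(V)}{\phi(\diam V)}:\ V\ni x\text{ Borel},\ r/4\le\diam V\le r\Big\}.
\end{gather*}
The law of $\Theta_n(x)$ does not depend on $x$. It is a $2^{Cn}$-Lipschitz functional of $W_n|_{B(x,r)}$ in the uniform norm. Changing $x$ to $x'$ amounts to composing $W_n$ with a rotation which moves no point by more than $|x-x'|$. So \eqref{eq:poly} gives
\begin{equation}\label{eq:lipx}
\Lip(\Theta_n)\le2^{Cn}\qquad\text{almost surely, for large }n .
\end{equation}

\begin{lemma}\label{lem:proxy}
Almost surely, $\Tb(x)=\limsup_n\Theta_n(x)$ for every $x\in\S^d$.
\end{lemma}

\begin{proof}
Let $n'=n+\lceil\log_2n\rceil$. Apply Lemma \ref{lem:mart} with $t=n$ and $K\asymp4^n2^{n^{1/8}}$ to all $Q\in\cP_{n'}$. Almost surely, for large $n$ and all such $Q$,
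\[
\sup_u|\ell_u(Q)-N_K(u,Q)|\le Cn\,r^{d-H}2^{-\gamma n^{1/8}} .
\]
The function $N_K(\cdot,Q)$ is Lipschitz with constant $Cr^dw_K^{-2}\le Cr^{d-2H}2^{n^{1/8}}$. Also, $M_{\eps_n}(\cdot,Q)$ is the convolution of $u\mapsto\ell_u(Q)$ with $p_{\eps_n}$. Hence
\[
\sup_u|\ell_u(Q)-M_{\eps_n}(u,Q)|\le r^{d-H}2^{-cn^{1/8}} .
\]
By \eqref{eq:poly}, \eqref{eq:tail} and \eqref{eq:pw}, the oscillation of $T-W_n$ on any ball of radius $2r$ is at most $r^H2^{-c\sqrt n}$. So, if $Q\subseteq B(x,2r)$,
\[
|M_{\eps_n}(T(x),Q)-\nu_n^x(Q)|\le Cr^d\eps_n^{-2}r^H2^{-c\sqrt n}=Cr^{d-H}2^{2n^{1/4}-c\sqrt n}.
\]
There are at most $Cn^d$ such cells. Therefore, for large $n$, every $x$, and every union $V'\subseteq B(x,2r)$ of cells of $\cP_{n'}$,
\begin{equation}\label{eq:close}
|\ell_{T(x)}(V')-\nu_n^x(V')|\le r^{d-H}=o(\phi(r)).
\end{equation}

Given $V\ni x$ with $r/4\le\diam V\le r$, let $V'$ be the union of the cells of $\cP_{n'}$ meeting it. Then $\diam V'\le(1+C/n)\diam V$. From $\nu_n^x(V)\le\nu_n^x(V')$ and \eqref{eq:close} we get $\limsup_n\Theta_n(x)\le\Tb(x)$. Conversely, every $V$ of small positive diameter has $\diam V\in[r/4,r/2]$ for some $n$. Then $V'$ is allowed in the definition of $\Theta_n(x)$, and $\ell_{T(x)}(V)\le\ell_{T(x)}(V')$ gives the opposite inequality.
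\end{proof}

\begin{lemma}\label{lem:small}
There is a rational $a_0>0$ such that $\P(\Theta_n(x)\ge2a_0)\ge n^{-1/4}$ for large $n$.
\end{lemma}

\begin{proof}
Let $V$ be a ball of radius $r/2$, and let $\delta=C_1r^H(\log n)^{-H/d}$. The canonical metric of $W_n$ is at most $C|x-y|^H$. Apply Lemma \ref{lem:tal} with $\varrho=Cr^H$ and $q=d/H$. If $C_1$ is large, the oscillation of $W_n$ on $V$ is at most $\delta$ with probability at least $2n^{-1/4}$.

On this event, cover $W_n(V)$ by at most $2\delta/\eps_n$ disjoint intervals of length $\eps_n$. The intervals whose preimage in $V$ has measure less than $|V|\eps_n/(4\delta)$ account for at most half of $V$. At all other points $x\in V$,
\[
\nu_n^x(V)\ge p_{\eps_n}(\eps_n)\frac{|V|\eps_n}{4\delta}\ge cr^{d-H}(\log n)^{H/d}\ge2a_0\,\phi(\diam V),
\]
for a suitable $a_0$. Thus $\E\,|\{x\in V:\Theta_n(x)\ge2a_0\}|\ge n^{-1/4}|V|$. The claim follows because the law of $\Theta_n(x)$ does not depend on $x$.
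\end{proof}

\subsection{Equidistribution on all level sets}
Fix a rational $a>0$, and let $\chi_a(t)=\min(1,(t/a-1)_+)$. For $m\ge4$, write $N=2^m$ and define
\[
G_m(x)=\chi_a\Big(\max_{N\le n<2N}\Theta_n(x)\Big),\qquad s_m=s_m(a)=\E[G_m(x)].
\]
The field $G_m$ depends only on the $X_k$ with $4^{N/2}<k\le4^{3N}$. For $4\le m_0\le m$, put
\[
h_{m_0,m}=\prod_{\substack{m_0\le j<m\\ j\equiv m\ (\mathrm{mod}\ 5)}}(1-G_j).
\]
In particular, $h_{m,m}=1$.

\begin{lemma}\label{lem:equi}
Almost surely, for large $m$ and all $m_0\in[4,m]$,
\[
\sup_u\Big|\int h_{m_0,m}\,(G_m-s_m)\di\ell_u\Big|\le2^{-cN}.
\]
\end{lemma}

\begin{proof}
Put $K=4^{N/8}$ and $K'=4^{N/2}$. Then $h=h_{m_0,m}$ is $\cF_K$-measurable, because $3N/32<N/8$. Let $G$ be either $G_m$ or the constant $1$, let $s=\E[G(x)]$, and define
\[
F_D(u)=\int_Dh(x)G(x)\,p_\eps(T(x)-u)\di x,\qquad\eps=2^{-C_1N}.
\]
Here $C_1$ is a large constant. The family is $q$-local, with $q$ independent of $m$. Below, implied constants may be random, but do not depend on $u$, $m$ or $m_0$.

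\emph{Step 1.} By \eqref{eq:lipx}, $\Lip(hG)\le2^{CN}$ for large $m$. Approximate $hG$ by a constant on each cell of $\cP_j$, where $j=C_2N$. Lemma \ref{lem:lt} gives
\[
\Big|\sum_DF_D(u)-\int hG\di\ell_u\Big|\le C2^{CN-j}\Lambda(\S^d)+C2^{dj}\eps^\theta=O(2^{-N}),
\]
if we choose first $C_2$ and then $C_1$ large.

\emph{Step 2.} The field $G$ is independent of the $X_k$ with $k\le K'$. Integrating out those with $K<k\le K'$, and putting $w^2=w_K^2-w_{K'}^2+\eps^2\asymp w_K^2$, we find
\begin{align*}
\E_K\big[G(x)p_\eps(T(x)-u)\big]&=\E_K\big[G(x)\,p_w\big(S_K(x)+(T-S_{K'})(x)-u\big)\big]\\
&=s\,p_w(S_K(x)-u)+O(w_{K'}/w_K^2).
\end{align*}
By \eqref{eq:pw}, the error is $O(2^{-NH/4})$.

\emph{Step 3.} Take $\lambda=R^\theta$ in Lemma \ref{lem:conc}. Its failure probabilities are summable over the pairs $(m_0,m)$. For large $m$ we have $F_D\le\Lambda(D)\le\lambda$, so that $Y(u)=\sum_DF_D(u)\le\Lambda(\S^d)$. The lemma first shows that $\bar Y=O(1)$, and then that $Y-\bar Y=O(2^{-cN})$, on $|u|\le K$. Moreover, \eqref{eq:block} and $\theta<d-2H$ give
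\[
0\le\sum_D\E_KF_D(u)-\bar Y(u)\le\lambda^{-1}\sum_D\E_K[F_D(u)^2]\le CR^{d-\theta}K^H=O(2^{-cN}).
\]

The three steps yield, for $|u|\le K$,
\[
\int hG\di\ell_u=s\int_{\S^d}h(x)\,p_w(S_K(x)-u)\di x+O(2^{-cN}).
\]
Subtract $s_m$ times the formula for $G=1$ from the formula for $G=G_m$. Since $\ell_u=0$ for $|u|>K$ when $m$ is large, this proves the lemma.
\end{proof}

\subsection{Conclusion of the proof}
We work on the almost sure event where Lemma \ref{lem:proxy} holds, and Lemma \ref{lem:equi} holds for all rational $a>0$.

\paragraph{The density is constant.}
Let $u$ be arbitrary. If $\sum_ms_m(a)<\infty$, Lemma \ref{lem:equi} with $m_0=m$ gives $\sum_m\int G_m\di\ell_u<\infty$. Then $G_m\to0$, and so $\Tb\le a$, at $\ell_u$-almost every point.

If $\sum_ms_m(a)=\infty$, the series diverges along some residue class modulo $5$. Fix $m_0$. For $m$ in that class, put $I_m=\int h_{m_0,m}(1-G_m)\di\ell_u$. For large $m$,
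\[
I_m\le(1-s_m)I_{m-5}+2^{-c2^m},
\]
and hence $I_m\to0$. So $\ell_u$-almost every $x$ has $G_m(x)>0$ for some $m\ge m_0$. As $m_0$ is arbitrary, $\Tb\ge a$ at $\ell_u$-almost every point.

Now take $a=a_0$. Among $\Theta_n(x)$, $N\le n<2N$, there are $c\sqrt N$ variables which use disjoint sets of degrees, and are therefore independent. By Lemma \ref{lem:small},
\begin{equation}\label{eq:sm}
1-s_m(a_0)\le\big(1-(2N)^{-1/4}\big)^{c\sqrt N}\le e^{-cN^{1/4}} .
\end{equation}
Since $s_m(a)$ is nonincreasing in $a$, the deterministic number
\[
c_*=\sup\Big\{a\in\mathbb Q_{>0}:\sum_ms_m(a)=\infty\Big\}\in[a_0,\infty]
\]
satisfies
\begin{equation}\label{eq:const}
\Tb=c_*\quad\ell_u\text{-almost everywhere, for every }u .
\end{equation}

\paragraph{The density is finite.}
Fix $x$, and let $A_n$ be the union of the cells of $\cP_n$ meeting $B(x,2^{-n})$. Use Lemma \ref{lem:mart} with $K\asymp4^n(\log n)^{2/d}$ and $t=\sqrt{2\log n}$. Both $N_K(u,A_n)\le|A_n|/w_K$ and $t|A_n|^{1/2}K^{-\gamma}$ are at most $C\phi(2^{-n})$. By Borel--Cantelli, almost surely $\sup_u\ell_u(A_n)\le C\phi(2^{-n})$ for large $n$. Thus $\Tb(x)\le C$ almost surely. By Fubini's theorem, almost surely $\Tb\le C$ Lebesgue-almost everywhere. Now \eqref{eq:occ} and \eqref{eq:const} give $c_*\le C$.

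\paragraph{Points of low density are negligible.}
Take again $a=a_0$. Let $\rho=2^{-C_1N}$, with $C_1$ so large that, by \eqref{eq:lipx}, $G_m$ varies by at most $1/2$ on balls of radius $\rho$. Put $\delta=\rho^HN^2$.

Consider a maximal $\rho$-separated subset of $T^{-1}(u)\cap\{G_m=0\}$. The balls of radius $\rho/2$ around its points are disjoint. On them $1-G_m\ge1/2$ and, by \eqref{eq:mod}, $|T-u|\le\delta$. By \eqref{eq:occ}, Lemma \ref{lem:equi} and \eqref{eq:sm}, their number is at most
\[
C\rho^{-d}\int_{u-\delta}^{u+\delta}\int(1-G_m)\di\ell_{u'}\di u'\le C\rho^{H-d}N^2\big(e^{-cN^{1/4}}\Lambda(\S^d)+2^{-cN}\big).
\]
Multiplied by $\phi(2\rho)\le C\rho^{d-H}N$, this tends to zero. So $T^{-1}(u)\cap\bigcap_{m\ge m_0}\{G_m=0\}$ is $\cH^\phi$-null for every $m_0$. Since $\Tb(x)<a_0$ forces $G_m(x)=0$ for large $m$, we obtain
\begin{equation}\label{eq:null}
\cH^\phi\big(T^{-1}(u)\cap\{\Tb<a_0\}\big)=0\qquad\text{for every }u .
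\end{equation}

\paragraph{The identity.}
On $T^{-1}(u)$ we have $\Tb=\Tb_{\ell_u}$, and $\Tb$ is Borel by Lemma \ref{lem:proxy}. By \eqref{eq:null} and Lemma \ref{lem:density}, every $\ell_u$-null Borel subset of $T^{-1}(u)$ is $\cH^\phi$-null. So, by \eqref{eq:const}, both measures vanish on $T^{-1}(u)\cap\{\Tb\ne c_*\}$. On Borel subsets of $T^{-1}(u)\cap\{\Tb=c_*\}$, Lemma \ref{lem:density} gives $\ell_u=c_*\cH^\phi$. This is the identity of the theorem, with $c_L=1/c_*$.

Continuity follows from Lemma \ref{lem:lt}, and the set of levels of positive measure is given by Proposition \ref{prop:pos}. Finally, $M_\eps(u,\S^d)\to\ell_u(\S^d)$ in $L^1(\P)$, and $\E M_\eps(u,\S^d)\to\omega_dp_1(u)$. This proves \eqref{eq:KR}. \qed

\appendix
\section{Technical lemmas}\label{app:tech}

For a Borel set $A$, put $\widehat\mu_A(\xi)=\int_Ae^{i\xi T(x)}\di x$. Let $a=1$, or $a\in(H,1)$. By \eqref{eq:series},
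\[
1-\kappa_L(\langle x,y\rangle)\ge1-\kappa_L(|\langle x,y\rangle|)\ge c\min(|x-y|,|x+y|)^{2a}.
\]
Therefore
\begin{equation}\label{eq:four}
\E|\widehat\mu_A(\xi)|^2=\iint_{A\times A}e^{-\xi^2(1-\kappa_L(\langle x,y\rangle))}\di x\di y\le|A|\min\big(|A|,C(1+|\xi|)^{-d/a}\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:path}]
By Bernstein's inequality on great circles, the supremum on $\S^d$ of the modulus of a polynomial of degree at most $2K$ is at most twice its maximum on a net of $CK^d$ points. Apply this to $S_{2K}-S_K$, whose variance is at most $w_K^2$. Apply it also to the polynomials $(x_i\partial_j-x_j\partial_i)S_K$, whose variances are at most $\Phi_K^2$ and whose squares sum to the squared spherical gradient. Gaussian tails and Borel--Cantelli give \eqref{eq:poly}.

In the H\"older class, $w_K\le CK^{-c}$ by \eqref{eq:v}. Sum the second bound in \eqref{eq:poly} over $K,2K,4K,\dots$. The first $C\log K$ terms contribute at most $Cw_K\log^{3/2}K$, and the others at most $K^{-1}$. This is \eqref{eq:tail}. Taking $K\asymp r^{-2}$, and using \eqref{eq:v} and $v(r)\ge cr$, we get \eqref{eq:mod}.

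Esseen's concentration inequality reads
\[
\sup_u\big|\{|T-u|\le\eps\}\big|\le C\eps\int_{|\xi|\le1/\eps}|\widehat\mu_{\S^d}(\xi)|\di\xi .
\]
By \eqref{eq:four} with $a=1$, and since $d\ge2$, the right-hand side has mean at most $C\eps\log(1/\eps)$. Markov's inequality and Borel--Cantelli along $\eps=2^{-j}$ give \eqref{eq:ess}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lt}]
Fix $a\in(H,1)$. As $d>2a$, every small $\theta$ satisfies $(1-3\theta)d/(2a)>1+\theta$. Define
\[
\Lambda(A)=\int_\R(1+|\xi|)^\theta|\widehat\mu_A(\xi)|\di\xi .
\]
The right-hand side of \eqref{eq:four} is at most $C|A|^{1+3\theta}(1+|\xi|)^{-(1-3\theta)d/a}$. By Minkowski's inequality, $\E[\Lambda(A)^2]\le C|A|^{1+3\theta}$. Hence $\sum_{Q\in\cP_n}\E[\Lambda(Q)^2]\le C2^{-3\theta dn}$, and the last claim follows from Borel--Cantelli.

By Fourier inversion, the image of $\mathbf 1_A\di x$ under $T$ has a continuous density $l(\cdot,A)$, and $M_\eps(\cdot,A)$ is its convolution with $p_\eps$. Both are bounded by $\Lambda(A)$. Since $1-e^{-t^2/2}\le|t|^\theta$, they differ by at most $\eps^\theta\Lambda(A)$. This holds almost surely for all finite unions of cells.

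Approximating a continuous $f$ by functions constant on cells, we see that $\int f(x)M_\eps(u,\mathrm dx)$ converges uniformly in $u$ as $\eps\to0$. The limit defines a weakly continuous family of finite measures $\ell_u$, carried by $T^{-1}(u)$. It satisfies \eqref{eq:occ}, because $\int_\R M_\eps(u,\cdot)\di u$ is surface measure.

It remains to check that $\ell_u(Q)=l(u,Q)$ for every cell $Q$. Choose open neighbourhoods $A_j$ of the boundary of $Q$ with $|A_j|\le2^{-j}$. Almost surely $\Lambda(A_j)\to0$, and $\ell_u(A_j)\le\liminf_{\eps\to0}M_\eps(u,A_j)\le\Lambda(A_j)$. Thus no $\ell_u$ charges the boundary of $Q$, and weak convergence gives the claim.
\end{proof}

\section{Proof of Proposition \ref{prop:ex}}

Choose powers of two $k_j\ge16$ with $\log\log k_{j+1}\ge k_j$. Let $b_{k_j}=c_0j^{-4}/\log k_j$, and let all other $b_k$ vanish, with $c_0$ chosen so that $\sum_kb_k=1$. By \eqref{eq:poly}, almost surely $\|X_{k_j}\|_\infty\le Cj^{-2}$ for large $j$. So the series for $T=T_1$ converges uniformly. For $t=b_{k_{j+1}}$ we have
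\[
1-\kappa(1-t)\le(k_j+C)t\le Ct\log(1/t),
\]
and therefore $H_1=1$.

Put $r_j=k_j^{-1/2-1/j}$ and $R_j=k_j^{-1/2+1/j}$. We claim that almost surely, for large $j$:
\begin{enumerate}
\item[(i)] on every ball of radius $r_j$, the oscillation of $S_{k_j}$ is less than $(j+1)^{-3}$;
\item[(ii)] on every ball of radius $R_j$, the field $X_{k_j}$ takes values above $j^{-3}$ and below $-j^{-3}$.
\end{enumerate}
Item (i) follows from \eqref{eq:poly}, since $\Phi_{k_j}^2\le k_j$.

For (ii), write $k=k_j$. A ball of radius $R_j/2$ contains at least $k^{1/j}$ points at mutual distance at least $k^{-1/2}\log k$. The correlations of $X_k$ between them are at most $1/k$. Put $y=j^{-3}b_k^{-1/2}=Cj^{-1}\sqrt{\log k}$. By Slepian's lemma, comparing with variables of constant correlation $1/k$, the probability that $X_k\le j^{-3}$ at all these points is at most
\[
\P(Z_1<-\sqrt k)+\P\big(Z_1\le2(y+1)\big)^{k^{1/j}}\le e^{-k/2}+\exp\big(-k^{1/(2j)}\big)
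\]
for large $j$. Symmetry, a union bound over a net of at most $k^d$ centres, and Borel--Cantelli give (ii).

Now let $\min T<u<\max T$. For all large $j$ there is a point $x$ with $S_{k_{j-1}}(x)=u$. Given such a point, choose in $B(x,r_{j-1}/2)$ a number $\asymp(r_{j-1}/R_j)^d$ of balls of radius $R_j$, with centres at least $4R_j$ apart. By (i) and (ii), each contains a point $x'$ with $S_{k_j}(x')=u$. We take the balls $B(x',r_j)\subseteq B(x,r_{j-1})$ as the next generation, and iterate. By (i) and uniform convergence, the resulting Cantor set lies in $T^{-1}(u)$.

Split mass equally among the children at each step. Since $R_j=r_j^{1+o(1)}$ and $r_{j-1}=r_j^{o(1)}$, a ball of generation $j$ has mass at most $r_j^{d-o(1)}$. An arbitrary ball of radius $\rho\in[r_j,r_{j-1})$ then has mass at most
\[
C\Big(\frac{\rho+R_j}{r_{j-1}}\Big)^dr_{j-1}^{d-o(1)}\le\rho^{d-o(1)}.
\]
The mass distribution principle gives $\dH T^{-1}(u)=d$. \qed

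\end{document}
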